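\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\out}{\operatorname{out}}

\title{The critical density of activated random walk on $\mathbb{Z}$\\ decreases with the bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study how the critical density of activated random walk on $\Z$ varies with the jump distribution. For nearest-neighbour jumps and every sleeping rate, we prove that it is a continuous and strictly decreasing function of the bias, and that it is not smooth at zero bias. In particular, the symmetric walk is the unique maximizer. Monotonicity extends to walks with longer jumps against the drift. This answers, for these walks, the question raised by \textit{Taggi} (2016) of how the critical density depends on the jump distribution. The proofs rest on a comparison principle for different jump rates, which holds on every finite directed network and also answers a question of \textit{Forien} (2025).

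\section{Introduction}
Activated random walk (ARW) is a conservative particle system in which particles are either active or sleeping. An active particle jumps at rate $1$, with increments of law $p(\cdot)$. When it is alone on its site, it falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays where it is, and it wakes up as soon as another particle arrives. We start from active particles placed according to a product of Bernoulli distributions of mean $\mu$. The system \textit{fixates} if every finite set is eventually free of active particles, and otherwise it \textit{stays active}. The \textit{critical density} is
$$
\mu_c(\lambda,p):=\inf\{\mu\in[0,1]\,:\,\P(\text{ARW stays active})>0\},
$$
with $\inf\emptyset=1$. The same threshold governs all ergodic initial distributions of active particles \cite{RSZ}. On $\Z$, when $p(1)=q$ and $p(-1)=1-q$, we write $\mu_c(\lambda,q)$. By reflection, $\mu_c(\lambda,q)=\mu_c(\lambda,1-q)$.

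For a fixed jump distribution a good deal is known. Rolla and Sidoravicius \cite{RS} proved that $\mu_c(\lambda,q)\geq\frac{\lambda}{1+\lambda}$, and equality holds for $q\in\{0,1\}$ \cite{CRS}. The inequality $\mu_c<1$ was obtained for biased walks by Taggi \cite{Taggi}, see also \cite{RT}, and later for symmetric walks, see \cite{HRR,AFG} and the references therein. Hoffman, Johnson and Junge \cite{HJJ}, for $q=\frac12$, and Forien \cite{Forien}, for all $q\in(0,1)$, identified $\mu_c(\lambda,q)$ with the limiting stationary density of the driven-dissipative system. As a function of $\lambda$, the critical density is non-decreasing and continuous \cite{RS,Taggi2}, and its behaviour for small and large $\lambda$ is studied in \cite{ARS,KM}.

Much less is known when the jump distribution varies. Taggi \cite{Taggi} asked how $\mu_c$ depends on it, and showed that $\mu_c(\lambda,q)>\mu_c(\lambda,1)$ for $q\in(0,1)$. His lower bound decreases with the bias. To our knowledge, it was not known whether the critical density itself does, or even whether it is largest for the symmetric walk. The usual monotonicity of the model is of no help here. It allows one to add particles or to erase sleep instructions, whereas changing one jump instruction may either start an avalanche or prevent one.

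Our first theorem settles the question for nearest-neighbour jumps.

\begin{theorem}\label{thm:nn}
Let $\lambda>0$. The function $q\mapsto\mu_c(\lambda,q)$ is continuous on $[0,1]$ and strictly decreasing on $[\frac12,1]$. More precisely, there is $c=c(\lambda)>0$ such that, whenever $\frac12\leq q<q'\leq1$,
\begin{equation}\label{eq:main}
\mu_c(\lambda,q)\;\geq\;\mu_c\Big(\frac{q'}{q}\,\lambda,\;q'\Big)\;\geq\;\mu_c(\lambda,q')+c\,\frac{q'-q}{\log^2(q'-q)} .
\end{equation}
\end{theorem}

Because of the symmetry around $q=\frac12$, one might expect a bias $\varepsilon$ to change the critical density by $O(\varepsilon^2)$. By \eqref{eq:main} the change is at least $c\,\varepsilon/\log^2\varepsilon$. Hence $\mu_c(\lambda,\cdot)$ is not of class $C^{1,\alpha}$ near $\frac12$, for any $\alpha>0$.

The second theorem allows longer jumps against the drift. Let $\mathcal P$ consist of the simple symmetric distribution and of all finitely supported distributions on $\Z$ with positive mean and with $p(z)=0$ for $z\geq2$. We allow $p(0)>0$, a jump of length zero having no effect. We write $\preceq$ for stochastic domination.

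\begin{theorem}\label{thm:order}
If $p,p'\in\mathcal P$ and $p\preceq p'$, then $\mu_c(\lambda,p)\geq\mu_c(\lambda,p')$ for every $\lambda>0$.
\end{theorem}

Both results come from a comparison principle which involves no geometry. A \textit{network} is a finite set $V$, a sink $\partial\notin V$, and jump rates $w(x,z)\geq0$ for $x\in V$ and $z\in V\cup\{\partial\}$, $z\neq x$, such that the sink can be reached from every site. We put
$$
w(x):=\sum_z w(x,z),\qquad L\psi(x):=\sum_z w(x,z)\big(\psi(z)-\psi(x)\big).
$$
A function $\psi$ on $V\cup\{\partial\}$ is \textit{superharmonic} if $L\psi\leq0$ on $V$. Run ARW with these jump rates from a configuration $\eta\in\N^V$ of active particles, and remove the particles that reach the sink. We let $S^w(\eta)$ be the number of particles that finally sleep in $V$.

\begin{theorem}\label{thm:comp}
Let $w_0$ and $w_1$ be two networks on $V$, and let $L_s$ be the generator of $w_s:=(1-s)w_0+sw_1$. Suppose that, for every $s\in(0,1)$ and every function $\psi$ with $\psi(\partial)=0$,
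\begin{equation}\label{eq:hyp}
L_s\psi\leq0\ \text{ on }V\qquad\Longrightarrow\qquad L_1\psi\leq L_0\psi\ \text{ on }V .
\end{equation}
Then $S^{w_1}(\eta)\preceq S^{w_0}(\eta)$ for every $\eta\in\N^V$ and every $\lambda>0$.
\end{theorem}

Condition \eqref{eq:hyp} concerns a single random walk. A superharmonic function vanishing at the sink is non-negative, so the following is an immediate special case.

\begin{corollary}\label{cor:divert}
If $w_1(x,z)\leq w_0(x,z)$ and $w_1(x)\geq w_0(x)$ for all $x,z\in V$, then $S^{w_1}(\eta)\preceq S^{w_0}(\eta)$.
\end{corollary}

Thus, on any directed graph, diverting an edge to the sink stochastically decreases the number of sleeping particles. This was asked by Forien \cite{Forien}, who proved a statement of this kind for a site of an interval with nearest-neighbour jumps. By diverting all the edges between two disjoint sets, we see that the stationary number of particles is stochastically superadditive on every graph, which was also asked there.

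The article is organized as follows. Section \ref{sec:words} describes the ideas and Section \ref{sec:DF} sets up the representation of the model. Theorems \ref{thm:comp}, \ref{thm:order} and \ref{thm:nn} are proved, in this order, in Sections \ref{sec:comp}, \ref{sec:order} and \ref{sec:nn}. Section \ref{sec:end} discusses what remains open.

\section{Some words on the proofs}\label{sec:words}
To prove Theorem \ref{thm:comp} we differentiate in $s$ the probability that at most $e$ particles are lost. Russo's formula, which was applied to ARW in \cite{Taggi2}, reduces the problem to the effect of one additional jump instruction from $x$ to $z$. We show that, with this instruction present, the probability is a superharmonic function of its destination $z$.

The obvious attempt is to force the displaced particle to make one more step. This works when all particles are active \cite{LL,Forien}. In the middle of a stabilization it fails, because the forced step may wake up a sleeping particle. We therefore insert the extra step in the stack of instructions at a carefully chosen position: the first one at which it is certain that the undisturbed system does not succeed before it needs the additional instruction. This position is a stopping time, so the insertion preserves the law of the stack. Moreover, it never carries a sleep instruction, so the insertion wakes up nobody.

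For Theorem \ref{thm:order} we use an interval with a reflecting wall on the left and the sink on the right. There every superharmonic function is non-increasing, so pushing jumps to the right decreases the number of sleeping particles. The same comparison lets us put further walls inside the interval. It then becomes a series of blocks, which can be treated like the totally asymmetric model, and this identifies its limiting density with $\mu_c$.

The first inequality in \eqref{eq:main} is a case of Theorem \ref{thm:order}. For the second we need a quantitative gain from a larger sleeping rate. In stationarity, an added particle causes one particle to be lost on average. In the spirit of \cite{AG}, we show that at least a fraction $c/\log^2n$ of this loss, in an interval of length $n$, can be prevented by a single additional sleep instruction.

\section{Diaconis--Fulton representation}\label{sec:DF}
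We use the representation of \cite{RS}, with the instructions of each site placed at the points of a Poisson process. Fix a network. The array of instructions $\tau$ consists of independent Poisson processes on $(0,\infty)$: for every $x$ and $z$, a process $N_{xz}$ of \textit{jumps} with intensity $w(x,z)$, and for every $x$, a process $M_x$ of \textit{sleep marks} with intensity $\lambda$. We write $N_{xz}(t)$ for the number of jumps in $(0,t]$. Everything in this section and the next also holds with site-dependent sleeping rates $\lambda_x>0$.

An \textit{odometer} is a function $u:V\to[0,\infty)$. For $\eta\in\Z^V$ we set
$$
\eta^u(x):=\eta(x)+\sum_{y}N_{yx}(u(y))-\sum_z N_{xz}(u(x)),\qquad \out(u):=\sum_y N_{y\partial}(u(y)).
$$
The site $x$ is \textit{stable} at $u$ if $\eta^u(x)\leq\one\{u(x)\in M_x\}$, and $u$ is \textit{stabilizing} for $\eta$ if all sites are stable at $u$. To \textit{topple} $x$ is to advance $u(x)$ to the next instruction of $x$. This is \textit{legal} if $x$ is unstable.

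For $\eta\in\N^V$, legal topplings started from $u=0$ are exactly those of ARW. Almost surely they lead to a stabilizing odometer $U=U_\eta$, which has finite mean since the configuration evolves as a finite absorbing Markov chain. The final configuration is $\xi:=\eta^U\in\{0,1\}^V$, and
$$
S(\eta)=|\xi|=|\eta|-\out(U),
$$
where $|\cdot|$ is the number of particles. If a toppling procedure is run and stopped using only the instructions already read, then the unread instructions form a fresh copy of $\tau$.

\noindent\textit{\textbf{Properties.}} The following facts are known, and we include the short proofs in the present notation. The first is the least action principle, in a form close to that of \cite{HJJ}.

\begin{lemma}[Least action]\label{lem:LAP}
Let $u\leq v$. If $x$ is unstable at $u$ and stable at $v$, then $u\leq v$ still holds after toppling $x$. Consequently $U_\eta$ is the smallest stabilizing odometer. It does not depend on the order of the topplings, and it is non-decreasing in $\eta$.
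\end{lemma}
\begin{proof}
Otherwise $x$ has no instruction in $(u(x),v(x)]$. Then $\eta^v(x)\geq\eta^u(x)>\one\{u(x)\in M_x\}\geq\one\{v(x)\in M_x\}$, a contradiction.
\end{proof}

In the same way, waking up a sleeping particle can only increase the final odometer. Let $G=(-L)^{-1}$ be the Green function of the walk killed at $\partial$.

\begin{lemma}[Mean odometer]\label{lem:mean}
We have $\E N_{yz}(U(y))=w(y,z)\,\E U(y)$ and
$$\E U(y)=\sum_x\big(\eta(x)-\E\xi(x)\big)G(x,y).$$
\end{lemma}
\begin{proof}
Topple $y$ only when all other sites are stable. This shows that, given the instructions of the other sites, $U(y)$ is a stopping time for those of $y$. Optional stopping gives the first identity. The second follows by taking expectations in $\xi=\eta^U$.
\end{proof}

We write $\one$ for the configuration with one active particle per site.

\begin{lemma}[Exact sampling, \cite{LL}]\label{lem:exact}
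The law of $\xi$ is the same for all $\eta\geq\one$.
\end{lemma}
\begin{proof}
The extra particles are never alone, so they can legally be moved to the sink one after the other. This leaves $\one$ with fresh instructions.
\end{proof}

\begin{lemma}[Restriction, \cite{JJM}]\label{lem:restr}
Let $I\subset V$, and let $\nu(x)$ be the number of jumps from $V\setminus I$ to $x\in I$ during the stabilization of $\eta$. Then $\xi|_I$ is the stabilization of $\eta|_I+\nu$ in $I$, with the same instructions and with all jumps out of $I$ sent to the sink.
\end{lemma}
\begin{proof}
The topplings performed in $I$ remain legal when the particles $\nu$ are present from the start, and they lead to $\xi|_I$.
\end{proof}

Finally, for ARW on $\Z$, let $m_V(x)$ be the number of topplings at $x$ when a finite set $V$ is stabilized, particles being removed when they leave $V$. It increases to a limit $m(x)$ as $V\uparrow\Z$.

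\begin{lemma}[\cite{RS}]\label{lem:RS}
For a Bernoulli initial distribution, $\P(\text{ARW fixates})=\P(m(0)<\infty)\in\{0,1\}$.
\end{lemma}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}
Fix a network, a configuration $\eta\in\N^V$ and an integer $e\geq0$. By Lemma \ref{lem:LAP}, the event $\{S(\eta)\geq|\eta|-e\}$ coincides with
$$
F:=\{\text{some odometer $u$ is stabilizing for $\eta$ and has }\out(u)\leq e\}.
$$
Fix also $x\in V$ and $t\geq0$. With the convention $\delta_\partial=0$, define for $z\in V\cup\{\partial\}$
\begin{align*}
A&:=\{U(x)<t,\ \out(U)\leq e\},\\
B_z&:=\{\text{some $v$ is stabilizing for }\eta-\delta_x+\delta_z,\text{ with }v(x)\geq t\text{ and }\out(v)+\one\{z=\partial\}\leq e\}.
\end{align*}
We call such a $v$ a \textit{witness} of $B_z$. Suppose that a jump from $x$ to $z$ is added to $\tau$ at position $t$. An odometer $u$ uses this jump exactly when $u(x)\geq t$. Hence the new array belongs to $F$ if and only if $\tau\in A\cup B_z$. Similarly, $F=A\cup B_x$. We set
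$$
f_{x,t}(z):=\P(A\cup B_z).
$$

\begin{proposition}\label{prop:super}
The function $f_{x,t}$ is superharmonic.
\end{proposition}

\begin{proof}
Fix $y\in V$, possibly equal to $x$. We may assume that no instruction lies at $t$ and that no two instructions have the same position.

\textit{The position of the insertion.} Starting from $u=0$, perform legal topplings for $\eta$ according to a fixed rule, in which $y$ is toppled only when all other sites are stable. We \textit{interrupt} the procedure in two cases:
\begin{enumerate}
\item[(1)] as soon as $\out(u)>e$;
\item[(2)] when $x$ is about to be toppled to a position beyond $t$, in which case we set $u(x)=t$ instead.
\end{enumerate}
If $t=0$, we interrupt at once. The procedure reaches a stabilizing odometer without interruption exactly on $A$. Let $\sigma:=\infty$ on $A$. On $A^c$, let $\sigma$ be the value of $u(y)$ at the interruption. We need three properties of $\sigma$.

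(a) \textit{Given the instructions of the other sites, $\sigma$ is a stopping time for the instructions of $y$.} Indeed, these are read in increasing order, and whether an interruption occurs with $u(y)\leq r$ is determined by those in $(0,r]$.

(b) \textit{We have $\sigma\notin M_y$.} Suppose that a toppling of $y$ uses a sleep mark. Before this toppling all other sites were stable. They remain so, and $\out(u)$ does not change. Thus either the procedure ends without interruption, or its next move advances $u(y)$ again. Therefore a finite $\sigma$ equals $0$, $t$, or the position of a jump.

(c) \textit{On $A^c$, every witness $v$ of any $B_z$ satisfies $v(y)\geq\sigma$.} In fact $u\leq v$ throughout the procedure. At $x$ this holds because $u(x)\leq t\leq v(x)$. Every other site is stable at $v$ for the configuration $\eta$, so Lemma \ref{lem:LAP} applies to its topplings.

\textit{The insertion.} Independently of $\tau$ and of each other, take an exponential variable $\zeta$ of rate $w(y)$, a site $Z$ with law $w(y,\cdot)/w(y)$, and a Poisson process $M^*$ of intensity $\lambda$. Define an array $\tau'$ as follows. On $A$, let $\tau'=\tau$. On $A^c$, modify only the instructions of $y$:
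\begin{itemize}
\item keep those in $(0,\sigma]$, and shift those in $(\sigma,\infty)$ by $\zeta$;
\item put sleep marks at the points of $\sigma+(M^*\cap(0,\zeta))$, and a jump to $Z$ at $\sigma+\zeta$.
\end{itemize}
The inserted piece is distributed as the instructions of $y$ up to and including the first jump. By (a) and the strong Markov property, $\tau'$ has the same law as $\tau$.

We claim that
\begin{equation}\label{eq:incl}
\tau\in A\cup B_Z\quad\Longrightarrow\quad\tau'\in A\cup B_y .
\end{equation}
This is clear if $\tau\in A$. Otherwise, let $v$ be a witness of $B_Z$ for $\tau$, and set $v':=v+\zeta\delta_y$. By (c), the jumps of $\tau'$ used by $v'$ are the jumps of $\tau$ used by $v$, together with one jump from $y$ to $Z$. Computing the left-hand sides in $\tau'$ and the right-hand sides in $\tau$, we get
$$
(\eta-\delta_x+\delta_y)^{v'}=(\eta-\delta_x+\delta_Z)^{v},\qquad \out(v')=\out(v)+\one\{Z=\partial\}\leq e .
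$$
If $v(y)$ is a sleep mark of $\tau$, then $v(y)>\sigma$ by (b) and (c), so $v'(y)$ is a sleep mark of $\tau'$. Finally $v'(x)\geq v(x)\geq t$. Thus $v'$ is a witness of $B_y$ for $\tau'$, and \eqref{eq:incl} holds.

Since $Z$ is independent of $\tau$, it follows that $f_{x,t}(y)\geq\sum_z\frac{w(y,z)}{w(y)}f_{x,t}(z)$.
\end{proof}

We now prove the theorem. Let $\P_s$ and $f^s_{x,t}$ refer to the network $w_s$. Russo's formula for a Poisson process of finite intensity \cite[Chapter 19]{LP} states that the derivative of a probability equals the expected effect of one added point, integrated against the derivative of the intensity measure. Here it gives
\begin{equation}\label{eq:russo}
\P_1(F)-\P_0(F)=\int_0^1\!ds\sum_{x\in V}\int_0^\infty\!dt\,\sum_z(w_1-w_0)(x,z)\big(f^s_{x,t}(z)-f^s_{x,t}(x)\big).
\end{equation}
To justify the infinite range of $t$, apply the formula to the event $F^R$ in which only odometers bounded by $R$ are allowed, and let $R\to\infty$. For every array, $\one_{F^R}$ increases to $\one_F$. A point added at $x$ at a position $t>U(x)$ does not change $U$, so its effect on $\one_{F^R}$ is zero. Since $\E_sU(x)$ is bounded in $s\in[0,1]$ by Lemma \ref{lem:mean}, dominated convergence applies.

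The innermost sum in \eqref{eq:russo} equals $(L_1\psi-L_0\psi)(x)$ with $\psi=f^s_{x,t}-f^s_{x,t}(\partial)$. By Proposition \ref{prop:super} and \eqref{eq:hyp}, it is non-positive. Hence $\P_1(F)\leq\P_0(F)$ for every $e$. \qed

We record one more consequence. Apply Proposition \ref{prop:super} to $\eta+\delta_x$ with $t=0$. The inequality $f_{x,0}(\partial)\leq f_{x,0}(x)$ then gives the known monotonicity in the initial configuration \cite{Forien},
\begin{equation}\label{eq:moneta}
S(\eta)\preceq S(\eta+\delta_x),\qquad\eta\in\N^V .
\end{equation}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}
Let $p\in\mathcal P$. We consider three networks on $\{1,\dots,n\}$. In each of them a particle at $x$ attempts to jump to $x+z$ at rate $p(z)$, and $n+1$ is identified with the sink. They differ in the treatment of jumps to the left.
\begin{itemize}
\item In the \textit{open} network, jumps to the left of $1$ lead to the sink.
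\item In the \textit{wall} network $W_n$, they lead to the site $1$.
\item In a \textit{cut} network, the interval is split into consecutive blocks, and a jump that would leave a block on the left leads to the first site of that block.
\end{itemize}
Jumps from a site to itself are discarded. We let $b_n=b_n(\lambda,p)$ be the expectation of $S(\one)$ in $W_n$.

In a wall or cut network, and in any mixture of such networks, the walk started at $x$ hits $x+1$ almost surely. Hence every superharmonic function is non-increasing on $\{1,\dots,n+1\}$. So \eqref{eq:hyp} holds whenever the jumps of $w_1$ land stochastically to the right of those of $w_0$. Theorem \ref{thm:comp} gives
\begin{equation}\label{eq:bmon}
b_n(\lambda,p)\geq b_n(\lambda,p')\qquad\text{if }p\preceq p'.
\end{equation}
It also gives the first of the following relations, and Corollary \ref{cor:divert} gives the second:
\begin{equation}\label{eq:three}
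S^{\rm cut}(\eta)\preceq S^{\rm wall}(\eta),\qquad S^{\rm open}(\eta)\preceq S^{\rm wall}(\eta).
\end{equation}
In view of \eqref{eq:bmon}, Theorem \ref{thm:order} follows from the next proposition.

\begin{proposition}\label{prop:limit}
For every $p\in\mathcal P$,
$$\mu_c(\lambda,p)=\lim_{n\to\infty}\frac{b_n}{n}=\sup_n\frac{b_n}{n}.$$
\end{proposition}

\begin{proof}
A cut network can be stabilized block by block, from left to right. With two blocks, \eqref{eq:three} and Lemma \ref{lem:exact} give $b_{n+k}\geq b_n+b_k$. Hence the limit exists and equals the supremum. We call it $\beta$.

\textit{Activity above $\beta$.} Let $\mu=\beta+2\varepsilon\leq1$ with $\varepsilon>0$, and stabilize a Bernoulli configuration in the open network. By \eqref{eq:three} and \eqref{eq:moneta}, on average at most $b_n\leq\beta n$ particles remain. The number of particles that leave is at most $n$ and has mean at least $2\varepsilon n$. So it is at least $\varepsilon n$ with probability at least $\varepsilon$. These particles leave from a set of at most $K$ sites, where $K$ depends only on $p$. As in \cite{Taggi}, a union bound and translation invariance give $\P(m(0)\geq\varepsilon n/K)\geq\varepsilon/K$ for all $n$. By Lemma \ref{lem:RS} the system stays active.

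\textit{Fixation below $\beta$.} Let $\mu<\beta$ and fix $n$ with $\mu n<b_n$. Stabilize a Bernoulli configuration in a cut network with blocks of length $n$. Let $X_j$ be the number of particles that leave the $j$-th block, with $X_0=0$. This is a Markov chain on $\N$ with increments bounded by $n$. For blocks of one site it is the chain used for the totally asymmetric model in \cite{CRS}.

Suppose that $X_j\geq n$. Then the first site of the next block holds at least $n$ particles. As long as that block has an empty site, move one of these particles until it finds one. This is legal, and the particle cannot leave the block first, since it cannot jump over a site to the right. We obtain a configuration of active particles which is at least $\one$. By Lemma \ref{lem:exact},
$$
\E[X_{j+1}-X_j\mid X_j]=\mu n-b_n<0\qquad\text{on }\{X_j\geq n\}.
$$
A block is initially empty with positive probability. Hence the chain can decrease from every positive state, and it can stay at $0$. By Foster's criterion the state $0$ is positive recurrent and aperiodic, so $\inf_j\P(X_j=0)>0$.

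By \eqref{eq:three}, the probability that no particle leaves $W_{jn}$ is at least $\P(X_j=0)$. Now build the wall and open networks from the same attempted jumps and sleep marks. An odometer that is stabilizing for the former is stabilizing for the latter. By Lemma \ref{lem:LAP}, the open network loses no more particles on the right than the wall network does. Therefore, for ARW on $\Z$, the event
$$
E_j^-:=\{\text{no particle leaves $[-jn,-1]$ on the right when this interval is stabilized}\}
$$
has probability bounded away from zero.

Let $E_j^+$ be the event that no particle leaves $[1,jn]$ on the left when this interval is stabilized. If $p$ is the simple symmetric distribution, then $\P(E_j^+)=\P(E_j^-)$. Otherwise $p$ has positive mean and finite support, so the probability $h(x)$ that the walk started at $x$ ever enters $(-\infty,0]$ is summable over $x\geq1$. By Lemma \ref{lem:mean}, given $\eta$, the expected number of particles leaving on the left is at most $\sum_{x\geq1}\eta(x)h(x)$. Choose $K'$ with $\sum_{x>K'}h(x)\leq\frac12$. Then $\P(E_j^+)\geq\frac12(1-\mu)^{K'}$.

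The events $E_j^-$, $E_j^+$ and $\{\eta(0)=0\}$ are independent, and together they imply $m_{[-jn,jn]}(0)=0$. Hence $\P(m(0)=0)>0$, and the system fixates by Lemma \ref{lem:RS}.
\end{proof}

\section{Proof of Theorem \ref{thm:nn}}\label{sec:nn}
In this section $p(1)=q\in[\frac12,1]$ and $p(-1)=1-q$, and we put $\theta:=2q-1$. In $W_n$, a walk started at $y+1$ reaches the sink before $y$ with probability at least $1/n$. A walk started at $n$ reaches $y$ with probability at most $(\frac{1-q}{q})^{n-y}\leq e^{-\theta(n-y)}$. Therefore
\begin{equation}\label{eq:green}
G(x,y)\leq G(y,y)\leq2n,\qquad G(n,y)\leq2n\,e^{-\theta(n-y)} .
\end{equation}
We first bound the speed of convergence in Proposition \ref{prop:limit}, and then the derivative of $b_n$ in $\lambda$.

\subsection{Speed of convergence}
\begin{proposition}\label{prop:rate}
There is an absolute constant $C$ such that, for all $\lambda>0$, $q\in(\frac12,1]$ and $n\geq1$,
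$$
0\leq\mu_c(\lambda,q)-\frac{b_n}{n}\leq\frac{C\log(2n)}{\theta n}.
$$
\end{proposition}

\begin{proof}
By Proposition \ref{prop:limit} and a summation over the scales $n,2n,4n,\dots$, it suffices to prove
\begin{equation}\label{eq:doubling}
b_{2n}\leq2b_n+C\theta^{-1}\log(2n).
\end{equation}
Stabilize $\one$ in $W_{2n}$. Let $U$ be the odometer and let $t^*$ be the number of jumps from $n+1$ to $n$. By Lemma \ref{lem:mean} and \eqref{eq:green}, $\E t^*\leq4n^2$. Thus $\P(t^*>T)\leq\frac1{2n}$ for $T:=8n^3$.

The left half is a copy of $W_n$. Using its instructions, let $U_t$ be the odometer and $Y_t$ the final number of particles for the initial configuration $\one+t\delta_n$. Put $Y^*:=\max_{0\leq t\leq T}Y_t$. By Lemma \ref{lem:restr}, the left half retains $Y_{t^*}$ particles. So the net number of particles that pass to the right half is $n-Y_{t^*}$.

Erasing the jumps from $n+1$ to $n$ makes the right half another copy of $W_n$. In this copy the restriction of $U$ is stabilizing for $\one+(n-Y_{t^*})\delta_{n+1}$. On $\{t^*\leq T\}$, it is therefore stabilizing for $\one+(n-Y^*)\delta_{n+1}$. Let $S'$ be the number of particles that remain when this last configuration is stabilized in the right copy. Since $Y^*\leq n$ depends only on the instructions of the left half, $\E S'=b_n$ by Lemma \ref{lem:exact}. On $\{t^*\leq T\}$, Lemma \ref{lem:LAP} gives $\out(U)\geq2n-Y^*-S'$. Hence
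\begin{equation}\label{eq:b2n}
b_{2n}\leq\E Y^*+b_n+1 .
\end{equation}

It remains to bound $\E Y^*$. Let $J_y$ be the number of jumps of the site $y$ in $(U_0(y),U_T(y)]$. By Lemmas \ref{lem:mean} and \ref{lem:exact} and by \eqref{eq:green},
$$
\E J_y\leq T\,G(n,y)\leq16\,n^4e^{-\theta(n-y)} .
$$
We have $U_0\leq U_t\leq U_T$ for $t\leq T$. So, if $x<n$ and $J$ vanishes at $x$ and at its neighbours, the final number of particles at $x$ is the same for all $t\leq T$. Since $\E Y_0=b_n$, it follows that
$$
\E Y^*\leq b_n+1+3\sum_{i\geq0}\min\{1,\,16\,n^4e^{-\theta i}\}\leq b_n+C\theta^{-1}\log(2n).
$$
Together with \eqref{eq:b2n}, this proves \eqref{eq:doubling}.
\end{proof}

\subsection{The gain from a larger sleeping rate}
Here we use two results on the symmetric model. For every $\lambda$, one has $\mu_c(\lambda,\frac12)<1$ \cite{HRR}. For every $\lambda$ and $\varepsilon>0$, in the open network of length $k$ with $q=\frac12$, the probability that $S(\one)\geq(\mu_c(\lambda,\frac12)+\varepsilon)k$ decays exponentially in $k$ \cite[Section 8]{HJJ}.

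It follows that for every $\lambda_0$ there are $c_0,C_0>0$ such that, in the open network of length $k$,
\begin{equation}\label{eq:full}
\P\big(S(\one)=k\big)\leq C_0e^{-c_0k}\qquad\text{for all }\lambda\leq\lambda_0\text{ and }q\in[\tfrac12,1].
\end{equation}
Indeed, this probability increases with $\lambda$ by Lemma \ref{lem:LAP}. To see that it is largest at $q=\frac12$, fix a toppling rule. A sequence of instructions that leads from $\one$ to the fully occupied stable configuration has as many left jumps as right jumps, say $j$ of each. Its probability depends on $q$ only through the factor $(q(1-q))^j\leq4^{-j}$.

Let $\xi$ be the stabilization of $\one$ in $W_n$. A \textit{cluster} is a maximal interval of sites occupied in $\xi$. The union bound in the next proof is taken from \cite{JJM}.

\begin{lemma}\label{lem:cluster}
For every $\lambda_0$ there is $K$ such that, for $\lambda\leq\lambda_0$, $q\in[\frac12,1]$ and $n\geq2$, the probability that some cluster has more than $k:=\lceil K\log n\rceil$ sites is at most $3n^{-3}$.
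\end{lemma}
\begin{proof}
Such a cluster contains an interval $I\subset\{2,\dots,n\}$ of $k$ sites. By Lemma \ref{lem:mean} and \eqref{eq:green}, the expected number of jumps into $I$ is at most $2n^2$. So this number exceeds $n^6$ with probability at most $2n^{-4}$. Otherwise there are at most $(n^6+1)^2$ possibilities for the configuration $\nu$ of Lemma \ref{lem:restr}. For each fixed $\nu$, Lemma \ref{lem:exact} and \eqref{eq:full} bound the probability that the stabilization of $\one+\nu$ fills $I$. Thus
$$
\P(\xi=1\text{ on }I)\leq2n^{-4}+(n^6+1)^2C_0e^{-c_0k}\leq3n^{-4}
$$
if $K$ is large. There are fewer than $n$ choices of $I$.
\end{proof}

\begin{proposition}\label{prop:gain}
For every $\lambda_0$ there are $c_1>0$ and $n_0$ such that, for $\lambda\leq\lambda_0$, $q\in[\frac12,1]$ and $n\geq n_0$,
$$
\frac{\partial b_n}{\partial\lambda}\geq\frac{c_1\,n}{\log^2n}.
$$
\end{proposition}

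\begin{proof}
Let $D_x:=\out(U_{\one+\delta_x})-\out(U_{\one})$ be the number of particles that are lost when an active particle is added to $\xi$ at $x$. Then $0\leq D_x\leq n+1$, and $\E D_x=1$ by Lemma \ref{lem:exact}. Define
$$
H(x):=\E[D_x\mid\xi],\qquad H(n+1):=1,\qquad a(x):=\E\big[(1-\xi(x))H(x)\big].
$$

\textit{Step 1: the derivative is at least $\sum_x a(x)/(1+\lambda)$.} Allow site-dependent sleeping rates. Both $b_n$ and $a(x)$ are smooth functions of these rates, being determined by absorption probabilities of finite Markov chains. By Lemma \ref{lem:exact}, we may compute $\partial b_n/\partial\lambda_x$ from the initial configuration $\one+\delta_x$. By Russo's formula, as in \eqref{eq:russo}, it is the integral over $t$ of the expected increase of $S(\one+\delta_x)$ caused by a sleep mark added at $x$ at position $t$. This increase is never negative.

Suppose that $\xi(x)=0$ and that $t$ lies between $U_\one(x)$ and the next instruction of $x$. Replace $U_\one(x)$ by $t$. With the added mark, this odometer is stabilizing for $\one+\delta_x$, so the increase is at least $D_x$. The available interval of positions $t$ has exponential length, of rate $w(x)+\lambda_x\leq1+\lambda_x$, and this length is independent of $(\xi,D_x)$. Hence $\partial b_n/\partial\lambda_x\geq a(x)/(1+\lambda_x)$, and we sum over $x$.

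\textit{Step 2: an equation for $H$.} Suppose that $\xi(x)=0$. The added particle either falls asleep at once, and nothing is lost, or it jumps. So $(\lambda+w(x))H(x)=\sum_zw(x,z)H(z)$.

Suppose that $\xi(x)=1$. Then one of the two particles at $x$ jumps, and it goes to $z$ with probability $w(x,z)/w(x)$. The result is $\xi$ with a particle added at $z$, except that the particle at $x$ is awake, which can only increase the loss. Thus
$$
LH(x)=\lambda H(x)\ \text{ if }\xi(x)=0,\qquad LH(x)\leq0\ \text{ if }\xi(x)=1 .
$$
Since $\E H\equiv1$ on $\{1,\dots,n+1\}$, we have $\E\,LH(x)=0$. Therefore
\begin{equation}\label{eq:balance}
\E\big[\xi(x)\,|LH(x)|\big]=\lambda\,a(x).
\end{equation}

\textit{Step 3: summation over clusters.} Let $k$ be as in Lemma \ref{lem:cluster}, and let $I=\{i,\dots,j\}$ be a cluster with at most $k$ sites. As in \eqref{eq:green}, the Green function of the walk killed on leaving $I$ is at most $2k$. With the convention $H(0)=0$, Dynkin's formula gives, for $x\in I$,
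$$
H(x)\leq H(i-1)+H(j+1)+2k\sum_{z\in I}|LH(z)| .
$$
Every empty site is adjacent to at most two clusters, and the sink to at most one. So, if all clusters have at most $k$ sites,
$$
\sum_{x=1}^nH(x)\leq k+(2k+1)\sum_{x=1}^n(1-\xi(x))H(x)+2k^2\sum_{x=1}^n\xi(x)|LH(x)| .
$$
In any case the left-hand side is at most $n(n+1)$. Taking expectations, and using \eqref{eq:balance} and Lemma \ref{lem:cluster}, we obtain
$$
n\leq k+(2k+1+2\lambda k^2)\sum_{x=1}^na(x)+3(n+1)n^{-2}.
$$
For large $n$ this gives $\sum_xa(x)\geq c\,n/\log^2n$, with $c$ depending only on $\lambda_0$. Step 1 completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Let $\frac12\leq q<q'\leq1$, and put $\delta:=q'-q$ and $\lambda':=\lambda q'/q$. Consider the jump distribution
$$
p'(1)=q,\qquad p'(-1)=\frac{q}{q'}(1-q'),\qquad p'(0)=1-\frac{q}{q'} .
$$
It belongs to $\mathcal P$. Since $p'(-1)\leq1-q$, it dominates the nearest-neighbour distribution with parameter $q$. Speeding up time by the factor $q'/q$ shows that $\mu_c(\lambda,p')=\mu_c(\lambda',q')$. So Theorem \ref{thm:order} gives the first inequality in \eqref{eq:main}.

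For the second, note that $\lambda+\lambda\delta\leq\lambda'\leq2\lambda$ and $2q'-1\geq\delta$. Apply Propositions \ref{prop:rate} and \ref{prop:gain} at $q'$, with $\lambda_0=2\lambda$. For $n\geq n_0$ we get
$$
\mu_c(\lambda',q')-\mu_c(\lambda,q')\geq\frac{b_n(\lambda',q')-b_n(\lambda,q')}{n}-\frac{C\log(2n)}{\delta n}\geq\frac{c_1\lambda\delta}{\log^2n}-\frac{C\log(2n)}{\delta n}.
$$
Take $n=\lceil R\delta^{-3}\rceil$. If $R=R(\lambda)$ is large, then for every $\delta\in(0,\frac12]$ we have $n\geq n_0$, and the last term is at most half of the preceding one. Moreover $\log n$ is at most a constant, depending on $\lambda$, times $\log(1/\delta)$. This proves \eqref{eq:main}, and with it strict monotonicity.

Finally, each $b_n$ is continuous in $q\in[\frac12,1]$. By Proposition \ref{prop:rate}, $b_n/n$ converges to $\mu_c(\lambda,\cdot)$ locally uniformly on $(\frac12,1]$, so the limit is continuous there. On $[\frac12,1]$ it is non-increasing and, being a supremum of continuous functions, lower semicontinuous. Hence it is right-continuous at $\frac12$. Reflection gives continuity on $[0,1]$. \qed

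\section{Concluding remarks}\label{sec:end}
By Theorem \ref{thm:nn}, every value in $[\frac{\lambda}{1+\lambda},\mu_c(\lambda,\frac12)]$ is the critical density for exactly one $q\in[\frac12,1]$. Upper bounds for the symmetric walk now hold uniformly in the bias. For instance, the bound $\mu_c(\lambda,\frac12)\leq C\sqrt\lambda$ of \cite{ARS} extends to all $q$ with the same constant.

We expect that the logarithm in \eqref{eq:main} can be removed, so that the critical density is not differentiable at $q=\frac12$ for any $\lambda$. We have not proved this. A linear bound does hold on average over the sleeping rate. For $q'>\frac12$, the function $\mu_c(\cdot,q')$ increases from $0$ to $1$ \cite{Taggi,RS}, so the first inequality in \eqref{eq:main} and Frullani's integral give
$$
\int_0^\infty\big(\mu_c(\lambda,q)-\mu_c(\lambda,q')\big)\,\frac{d\lambda}{\lambda}\;\geq\;\log\frac{q'}{q},\qquad\tfrac12\leq q<q'\leq1 .
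$$

Theorem \ref{thm:comp} holds in every dimension, but it does not decide whether a drift lowers the critical density on $\Z^d$ for $d\geq2$. There, superharmonic functions need not be monotone in the direction of the drift, and \eqref{eq:hyp} fails. That question remains open. By \eqref{eq:russo}, one route to it would be finer information on the functions $f_{x,t}$.

\end{document}
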